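\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}
\title{\Large\bf On the exact covariant relation between the NSR string and the Type II GS superstring and the classical GSO projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By building Lorentz harmonics from the left- and right-moving currents of the string itself, we obtain a local, invertible and manifestly $SO(1,9)$ covariant change of variables between the NSR string and the Type II GS superstring, with their fermionic gauge symmetries fixed covariantly. It equates the two actions off shell and to all orders in the fermions, needs no additional dynamical variables, and covers an open dense set of massive GS solutions. The homotopy class of the harmonics selects the Neveu--Schwarz or the Ramond sector, which gives a classical GSO projection. We then prove that no local covariant equivalence can use fewer derivatives, that none with the same number has a larger domain on shell, and that the rule selecting the sectors is unique.

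PACS: 11.25.-w, 11.30.Pb
\end{abstract}

\section{Introduction}

In Refs.~\cite{VZ,STVZ} the massless superparticle was related to the spinning particle by the Cartan--Penrose substitution $\psi^m\propto\lambda\gamma^m\theta$, where $\lambda$ is an auxiliary commuting spinor. For strings in $D=10$ the GSO-projected NSR model \cite{GSO} and the GS model \cite{GS} have the same quantum spectrum, but the standard proof uses the light-cone gauge \cite{GSW}. This raises the problem, going back to Volkov and his collaborators (see \cite{U2}), of relating the classical variables and actions covariantly and of finding a classical analogue of the GSO projection.

On-shell relations for strings were found in the twistor-like approach \cite{APT,Sor}. The results closest to ours are those of Uvarov \cite{U1,U2}, who derived the Cartan--Penrose relation for the Type II superstring from the superembedding equation and reduced it to physical variables by means of Lorentz harmonics. There $\lambda$ is an extra field and the two actions agree on shell. Moreover, the equations of \cite{U1} impose conditions $\Omega^i\gamma^i\theta=0$ on the second fundamental form $\Omega^i$. They imply $\Omega^2\theta=0$, so when both fermions are excited the worldsheet is planar up to nilpotent terms. The quantum maps of Berkovits \cite{B1,B2} involve the ghosts, together with either non-covariant bosonization or additional variables. In $D=3$, where there is no transverse rotation group, the two strings were identified in the light-cone gauge in \cite{MRT}. We know of no earlier invertible covariant map between the classical $D=10$ models.

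Here we construct one. The key observation is that a generic string carries two Lorentz frames of its own, the Frenet frames of the currents $P\pm X'$. Referred to these frames, the fermions of either model become Lorentz scalars coupled to a composite connection, and a single shift of $X^m$ removes that connection exactly. Both actions then turn into the same one (Theorem~\ref{main}). The construction uses nine derivatives of $X^m$ and excludes degenerate strings. We show that both features are unavoidable (Theorem~\ref{nogo}).

Several ingredients are known. Lorentz harmonics were introduced for particles and strings in \cite{Sok,BZ}, and fermions were referred to frames adapted to the worldsheet in \cite{Wieg}. Frenet frames of null curves are treated in \cite{null}, and the homotopy class of a Frenet frame is a classical invariant of closed curves \cite{Little}. Our shift is in the spirit of Pryce's position variable for a spinning particle \cite{Pryce}, and it is written in the midpoint form of Poincar\'e's generating function \cite{Wein}.

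\section{First-order actions and the Frenet harmonics}

We take unit tension, $\eta_{mn}=(-,+,\dots,+)$ and $\sigma\sim\sigma+2\pi$. A dot and a prime denote $\partial_\tau$ and $\partial_\sigma$, and $\simeq$ denotes equality up to total derivatives. The real symmetric $16\times16$ matrices $\gamma^m$ are chosen so that $\lambda\gamma^m\lambda$ is future-directed, and $\sla a=a_m\gamma^m$.

Fields are smooth and take values in a finitely generated Grassmann algebra. Their numerical part is called the body. An expression is \emph{local} if, at each order in the fermions, it is a differential polynomial in them whose coefficients are smooth functions of finitely many $\sigma$-derivatives of the bosons. We shall repeatedly use one elementary fact. If a local map differs from an algebraically invertible one by terms with at least two extra fermions, it is inverted uniquely by iteration. The iteration terminates by nilpotency, and the inverse is local.

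Put $J_\pm=P\pm X'$, with $J^0_\pm>0$, and
\begin{equation}\label{LB}
L_B(X,P)=P\cdot\dot X-\tfrac14\sum_\pm e_\pm J_\pm^2,\qquad
\nabla_\pm=\partial_\tau\mp e_\pm\partial_\sigma ,
\end{equation}
where $e_\pm$ parametrize the conformal class of the worldsheet metric. The first-order NSR Lagrangian (see e.g.\ \cite{MRT}) is
\begin{equation}\label{NSR}
L_{NSR}=L_B+\sum_\pm\left(i\psi_\pm\cdot\nabla_\pm\psi_\pm-i\zeta_\pm\,\psi_\pm\cdot J_\pm\right).
\end{equation}
Its local supersymmetry acts by $\delta\psi_\pm=\epsilon_\pm J_\pm$ and $\delta X=-2i\sum_\pm\epsilon_\pm\psi_\pm$, with corresponding variations of $P$, $e_\pm$ and $\zeta_\pm$.

For the GS superstring we treat the Type IIB case.\footnote{In the Type IIA case $\theta_-$ and its spinor harmonics have the opposite chirality. Nothing else changes anywhere below.} Let $a^\pm_\mu=i\theta_\pm\gamma\,\partial_\mu\theta_\pm$ and $\Pi_\mu=\partial_\mu X-a^+_\mu-a^-_\mu$. The first-order form of the action of \cite{GS} is
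\begin{equation}\label{GS0}
\begin{split}
L_{GS}={}&p\cdot\Pi_\tau-\tfrac14\sum_\pm e_\pm(p\pm\Pi_\sigma)^2\\
&-(a^+_\tau-a^-_\tau)\cdot X'+(a^+_\sigma-a^-_\sigma)\cdot\dot X
+a^+_\tau\cdot a^-_\sigma-a^+_\sigma\cdot a^-_\tau .
\end{split}
\end{equation}
With $\Pi_\pm=p\pm\Pi_\sigma$, its $\kappa$-symmetry is
\begin{equation}\label{kappa}
\begin{gathered}
\delta\theta_\pm=\sla\Pi_\pm\kappa_\pm,\qquad \delta e_\pm=-8i\kappa_\pm\nabla_\pm\theta_\pm,\\
\delta X=\sum_\pm i\theta_\pm\gamma\,\delta\theta_\pm,\qquad
\delta p=\sum_\pm\mp2i\,\delta\theta_\pm\gamma\,\theta'_\pm ,
\end{gathered}
\end{equation}
and the fermionic equations are $\sla\Pi_\pm\nabla_\pm\theta_\pm=0$. Substitute $p=P-a^+_\sigma+a^-_\sigma$. Then $\Pi_\pm=J_\pm\mp2a^\pm_\sigma$, the terms mixing $\theta_+$ with $\theta_-$ cancel, and
\begin{equation}\label{GS}
L_{GS}=L_B-\sum_\pm iK_{\pm m}\,\theta_\pm\gamma^m\nabla_\pm\theta_\pm,\qquad
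K_\pm=J_\pm\mp i\theta_\pm\gamma\,\theta'_\pm .
\end{equation}

Let us now construct the harmonics. A future-directed null vector function $M(\sigma)$ is called \emph{generic} if $M,M',\dots,M^{(8)}$ are linearly independent at every point. To work off shell we need a frame also for $M$ slightly off the light cone. Regard $M$ as a density of weight one, $M\to f'\,M\circ f$ with $f'>0$. Its derivatives transform by a triangular matrix with diagonal entries $f',f'^2,\dots$. Therefore
\begin{equation}
\rho=\left[-\det\big(M^{(a)}\cdot M^{(b)}\big)_{a,b=0,1,2}\right]^{1/12}
\end{equation}
has weight one. With $D=\rho^{-1}\partial_\sigma$, the vectors $t_a=D^a(M/\rho)$, $a=0,1,2$, are worldsheet scalars. For generic null $M$ the vector $M'$ is spacelike, $\rho^4=M'^2$, and
\begin{equation}\label{cone}
t_0^2=t_0\cdot t_1=t_1\cdot t_2=0,\qquad t_1^2=1,\qquad t_0\cdot t_2=-1 .
\end{equation}
So on and near the cone $M,M',M''$ span a Lorentzian 3-space. Set $u_1=t_1/|t_1|$, let $\hat t_0,\hat t_2$ be the parts of $t_0,t_2$ orthogonal to $u_1$, and put $A=\hat t_0^{\,2}$, $B=-\hat t_0\cdot\hat t_2$, $C=\hat t_2^{\,2}$. The vector
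\begin{equation}
k=\hat t_0+\frac{A}{B+\sqrt{B^2-AC}}\;\hat t_2
\end{equation}
is null. Let $n$ be the null vector in the plane of $\hat t_0,\hat t_2$ with $k\cdot n=-1$. Define $u_2,\dots,u_7$ by Gram--Schmidt orthonormalization of $M^{(3)},\dots,M^{(8)}$ in the Euclidean complement of the 3-space, and fix $u_8$ by orientation.

The frame $(k,n,u_i)$ is a matrix $\Lambda[M]\in SO^+(1,9)$. It is a smooth function of the jet $(M,\dots,M^{(8)})$ on the open set $\cal U$ where these nine vectors are independent, $\rho$, $t_1^2$, $B$ and $-n\cdot M$ are positive, and $k$ is future-directed. By (\ref{cone}), $\cal U$ contains all generic null jets, and for them $M=\rho k$. By construction $\Lambda$ is Lorentz covariant and a scalar under reparametrizations. On the cone it obeys the Frenet equations
\begin{equation}\label{frenet}
\begin{gathered}
Dk=u_1,\quad Du_1=n+c_0k,\quad Dn=c_0u_1+c_1u_2,\quad Du_2=c_1k+c_2u_3,\\
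Du_j=-c_{j-1}u_{j-1}+c_ju_{j+1}\quad(3\le j\le8,\ c_8=0),
\end{gathered}
\end{equation}
with $c_1,\dots,c_6>0$ and $c_0,c_7$ real. Conversely, any such curvatures and any $\rho>0$ determine a generic $M$, uniquely up to a Lorentz transformation.

A lift $V$ of $\Lambda$ to $Spin(1,9)$ gives the spinor harmonics $v_i,w_{\dot a}$. They satisfy the usual relations \cite{BZ}, which in our normalization are
\begin{equation}\label{harm}
\begin{gathered}
\sla n\,v_i=0,\qquad \sla k\,w_{\dot a}=0,\qquad v_i\gamma^mv_j=\delta_{ij}n^m,\\
w_{\dot a}\gamma^mw_{\dot b}=\delta_{\dot a\dot b}k^m,\qquad
\sqrt2\,w_8\gamma^mv_i=u_i^m .
\end{gathered}
\end{equation}
The last relation is a choice of basis for the $v_i$. It is possible because the $SO(8)$ matrices $\gamma^i_{a\dot a}$ at fixed $\dot a=8$ form an orthogonal matrix in $i,a$. The lift is unique up to a sign. For periodic $M$,
\begin{equation}\label{sign}
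V(\sigma+2\pi)=s\,V(\sigma),\qquad s=\pm1,
\end{equation}
where $s$ is the class of the body of the loop $\Lambda$ in $\pi_1(SO^+(1,9))=\mathbb Z_2$.

Finally, define $\omega(\delta M)=\delta\Lambda\,\Lambda^{-1}$ and $\hat\omega(\delta M)=\delta V\,V^{-1}$. These are linear differential operators in $\sigma$ acting on $\delta M$, and their coefficients are periodic. Since $\Lambda$ is a scalar, $\omega((eM)')=e\Lambda'\Lambda^{-1}$ for any function $e$. Hence
\begin{equation}\label{chain}
\nabla_\pm\Lambda\,\Lambda^{-1}=\omega({\cal D}_\pm M),\qquad
\nabla_\pm V\,V^{-1}=\hat\omega({\cal D}_\pm M),\qquad
{\cal D}_\pm M=\dot M\mp(e_\pm M)' .
\end{equation}

\section{Covariant fixing of the fermionic gauge symmetries}

Call a configuration of either model \emph{regular} if the bodies of the jets of $J_+$ and $J_-$ lie in $\cal U$ everywhere. We treat the two chiralities in parallel and omit the label $\pm$ where possible.

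It is essential to evaluate the harmonics not on $J$ but on a nearby vector $M$. For arbitrary $M$ define a vector $\xi$ by requiring, for all $\delta M$,
\begin{equation}\label{xi}
\oint\xi\cdot\delta M=
\begin{cases}
\displaystyle\phantom{-}\oint i\psi\cdot\omega(\delta M)\psi&\text{(NSR)},\\[3mm]
\displaystyle-\oint iK_m\,\theta\gamma^m\hat\omega(\delta M)\theta&\text{(GS)}.
\end{cases}
\end{equation}
In the NSR case, for instance, integration by parts gives
\[
\xi_m=\sum_{r=0}^8(-\partial_\sigma)^r\Big[i\psi\cdot\frac{\partial\Lambda}{\partial M^{(r)m}}\,\Lambda^{-1}\psi\Big].
\]
In both cases $\xi$ is local, periodic and at least bilinear in the fermions. Now fix $M$ by
\begin{equation}\label{M}
M_\pm=J_\pm\mp\xi'_\pm .
\end{equation}
By iteration this has a unique local solution, with the same body as $J$. From now on all harmonics are those of $M_\pm$, and $\nu=-n\cdot J$, which has positive body. Our gauge conditions are
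\begin{equation}\label{gauge}
n\cdot\psi=0\quad\text{(NSR)},\qquad\qquad \sla n\,\theta=0\quad\text{(GS)} .
\end{equation}

Let us check that they are admissible. Under local supersymmetry, $\delta(n\cdot\psi)=-\nu\epsilon+\dots$. In the GS case the condition says that the components $\vartheta_{\dot a}$ of $\theta$ along $w_{\dot a}$ vanish. For $\kappa=\sla n\,w_{\dot a}\kappa_{\dot a}$, the identity $\sla\Pi\sla n+\sla n\sla\Pi=2n\cdot\Pi$ gives $\delta\vartheta_{\dot a}=-2\nu\kappa_{\dot a}+\dots$. In both cases the dots denote terms with at least two extra fermions. The Faddeev--Popov operator therefore has a local inverse, with three consequences.

First, the gauge can be reached. If the left-hand side of (\ref{gauge}) has degree at least $d$ in the Grassmann generators, a finite transformation with a parameter of degree $d$ raises this bound to $d+1$. The process terminates.

Second, the gauge fixing is complete. For the NSR string this is immediate. On GS solutions the remaining parameters can be written as $\kappa=\sla\Pi\tilde\kappa$, and they act trivially in (\ref{kappa}) because $\Pi^2=0$ and $\sla\Pi\nabla\theta=0$.

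Third, every variation is the sum of a gauge variation and one that preserves (\ref{gauge}). So the gauge may be substituted into the action without losing any equation of motion.

In the NSR model the gauge condition gives $\psi=\chi^iu_i+b\,n$. The multiplier $\zeta$ imposes $\psi\cdot J=0$, which determines $b$, and the equation of $b$ in turn determines $\zeta$. We eliminate this auxiliary pair. The gauge-fixed fermions of the two models are then
\begin{equation}\label{param}
\psi=\chi^i\Big(u_i+\frac{u_i\cdot J}{\nu}\,n\Big),\qquad\qquad
\theta=\frac{1}{\sqrt\nu}\,v_i\,\chi^i .
\end{equation}
Given $(X,P,\chi)$, equations (\ref{M}) and (\ref{param}) are solved together by iteration. Thus in each model $(X,P,\chi^i_\pm)$ are unconstrained coordinates on the gauge slice, and the $\chi^i$ are Lorentz scalars. In the GS model they depend on the choice of the lift $V$.

Let us substitute (\ref{param}) into the actions. In the NSR case $\nabla$ acts either on the components $(\chi^i,b)$ or on the frame. Since $n^2=n\cdot u_i=0$, the first contribution does not contain $b$, and (\ref{chain}) gives
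\begin{equation}\label{subN}
i\psi\cdot\nabla\psi=i\chi^i\nabla\chi^i+i\psi\cdot\omega({\cal D}M)\psi .
\end{equation}
In the GS case (\ref{harm}), (\ref{chain}) and $\chi^i\chi^i=0$ give
\[
\theta\gamma^m\nabla\theta=\nu^{-1}n^m\chi^i\nabla\chi^i+\theta\gamma^m\hat\omega({\cal D}M)\theta .
\]
Moreover $n\cdot K=n\cdot J=-\nu$, because $\theta\sla n\,\theta'=0$ in the gauge (\ref{gauge}). Hence
\begin{equation}\label{subG}
-iK_m\theta\gamma^m\nabla\theta=i\chi^i\nabla\chi^i-iK_m\theta\gamma^m\hat\omega({\cal D}M)\theta .
\end{equation}
Now use (\ref{xi}) with $\delta M={\cal D}M$. Up to a $\sigma$-derivative, both gauge-fixed Lagrangians take the form
\begin{equation}\label{common}
L\simeq L_B(X,P)+\sum_\pm\left(i\chi^i_\pm\nabla_\pm\chi^i_\pm+\xi_\pm\cdot{\cal D}_\pm M_\pm\right).
\end{equation}
No term has been neglected. The two models differ only in the expression for $\xi$.

\section{Equivalence of the two models and the classical GSO projection}

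The last term of (\ref{common}) can be absorbed into the bosons. Define
\begin{equation}\label{shift}
\tilde X=X-\xi_+-\xi_-,\qquad \tilde P=P-\xi'_++\xi'_- .
\end{equation}
Then $\tilde J_\pm=J_\pm\mp2\xi'_\pm$, so by (\ref{M}) $M_\pm$ is the midpoint $\frac12(J_\pm+\tilde J_\pm)$. For the kinetic term we find
\begin{align}
\tilde P\cdot\dot{\tilde X}-P\cdot\dot X
&=-P\cdot(\dot\xi_++\dot\xi_-)-(\xi'_+-\xi'_-)\cdot\dot X+(\xi'_+-\xi'_-)\cdot(\dot\xi_++\dot\xi_-)\nonumber\\
&\simeq\xi_+\cdot(\dot J_+-\dot\xi'_+)+\xi_-\cdot(\dot J_-+\dot\xi'_-)
=\sum_\pm\xi_\pm\cdot\dot M_\pm .\label{kin}
\end{align}
Here we dropped $\sigma$-derivatives and the $\tau$-derivative of the Poincar\'e invariant expression $\xi'_+\cdot\xi_--P\cdot(\xi_++\xi_-)$. For the remaining terms,
\begin{equation}\label{pot}
-\tfrac14e_\pm(\tilde J_\pm^2-J_\pm^2)=\pm e_\pm\,\xi'_\pm\cdot M_\pm\simeq\mp\xi_\pm\cdot(e_\pm M_\pm)' .
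\end{equation}
The sum of (\ref{kin}) and (\ref{pot}) is $\sum_\pm\xi_\pm\cdot{\cal D}_\pm M_\pm$. Therefore
\begin{equation}\label{free}
L_{NSR}\;\simeq\;L_B(\tilde X,\tilde P)+\sum_\pm i\chi^i_\pm\nabla_\pm\chi^i_\pm\;\simeq\;L_{GS}.
\end{equation}
Each model is a bosonic string with eight left-moving and eight right-moving free fermions, which are Lorentz scalars. The map $(X,P,\chi)\to(\tilde X,\tilde P,\chi)$ is the identity up to terms at least bilinear in $\chi$, so it has a local inverse. The relation between the two models is obtained by equating the new variables:
\begin{equation}\label{map}
(\tilde X,\tilde P,\chi^i_\pm,e_\pm)_{NSR}=(\tilde X,\tilde P,\chi^i_\pm,e_\pm)_{GS}.
\end{equation}

It remains to compare boundary conditions. The GS fermions are periodic, so by (\ref{param}) and (\ref{sign}) $\chi_\pm$ has periodicity $s_\pm$. The vector harmonics are periodic, and hence
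\begin{equation}\label{sector}
\psi_\pm(\sigma+2\pi)=s_\pm\,\psi_\pm(\sigma).
\end{equation}
Each chirality is thus in the Ramond sector if its Frenet loop is contractible, and in the Neveu--Schwarz sector otherwise.

Define a \emph{framed} NSR configuration to be a regular one that obeys (\ref{sector}), together with a choice of the two lifts $V_\pm$. Only the bodies matter for this choice, so lifts in the two models are identified. The operations
\begin{equation}
G_\pm:\quad(\psi_\pm,V_\pm)\to(-\psi_\pm,-V_\pm)
\end{equation}
reverse both $\chi_\pm$ and the spinor harmonics, and leave $\xi_\pm$, $M_\pm$ and $\theta_\pm$ unchanged. Conversely, a GS configuration determines its framed NSR partner up to the choice of lifts, that is, up to $G_\pm$.

The map (\ref{map}) contains neither $e_\pm$ nor $\tau$-derivatives. By (\ref{free}) it therefore identifies the Virasoro constraints and the symplectic forms. It identifies the Poincar\'e charges as well, because the discarded $\tau$-derivative is that of an invariant. We have proved the following.

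\begin{theorem}\label{main}
Impose the gauges (\ref{gauge}) and eliminate the NSR auxiliary pair $(\zeta,b)$. Then (\ref{M}), (\ref{param}), (\ref{shift}) and (\ref{map}) define a one-to-one correspondence between regular configurations of the Type IIA or IIB GS superstring and framed NSR configurations modulo $G_+$ and $G_-$. It is local in both directions, is covariant under the connected Poincar\'e group, and preserves the bodies of the bosons. It equates the Lagrangians up to total derivatives, off shell and to all orders in the fermions. It maps solutions to solutions and preserves the symplectic form, the Virasoro constraints and the Poincar\'e charges.
\end{theorem}

The rule (\ref{sector}) and the quotient by $G_\pm$ are the classical GSO projection. In particular, an observable that does not depend on the lifts survives precisely when it is even in $\psi_+$ and in $\psi_-$ separately. A regular NSR configuration that violates (\ref{sector}) is related by the same formulae to a GS configuration with antiperiodic $\theta_+$ or $\theta_-$.

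Let us see how the Cartan--Penrose relation reappears. On shell and at lowest order in the fermions, $M=J=\rho k$ and $\nu=\rho$. With $\lambda=\sqrt\rho\,w_8$, equations (\ref{harm}) and (\ref{param}) give
\begin{equation}
J^m=\lambda\gamma^m\lambda+O(\theta^2),\qquad
\psi^m=\sqrt2\,\lambda\gamma^m\theta+O(\theta^3).
\end{equation}
Up to normalization this is the relation of \cite{VZ,STVZ,U1}, but $\lambda$ is now determined by the string, and all corrections are fixed by (\ref{map}). The GS supercharges likewise become conserved charges of the framed NSR string, with local densities and the same Poisson brackets. By the $D=10$ Fierz identity their leading term is $\oint\sla J\theta=-\sqrt2\oint\sla\psi\lambda$, which is $G_\pm$-invariant.

Next we determine which solutions are covered. The body of a solution is specified, up to translations, by two null loops $J_\pm(\sigma)$ with a common integral, the total momentum. As usual we assume that they vanish nowhere. They evolve by reparametrizations, ${\cal D}_\pm J_\pm=0$, so genericity and the signs $s_\pm$ are conserved. A solution is regular exactly when both loops are generic. This condition is open in the $C^\infty$ topology, and we claim that it is dense among solutions of nonzero mass.

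In the jet of a null loop, each $J^{(a)}$ is restricted only by one equation, which fixes $J\cdot J^{(a)}$ in terms of lower derivatives. The locus $J'\parallel J$ has codimension $8$. Away from it $J,J',J''$ span a Lorentzian 3-space, and the components of $J^{(3)},\dots,J^{(8)}$ orthogonal to this space form an unrestricted $7\times6$ matrix. Its rank drops in codimension $2$. The non-generic jets thus form a finite union of submanifolds of codimension at least $2$. By Thom's jet transversality theorem \cite{GG}, a dense set of loops is transverse to these submanifolds and therefore misses them. After perturbing $J_\pm$ in this way, their integrals are nearby timelike vectors. We make them equal by a small Lorentz transformation and rescaling of $J_-$, which preserves genericity. This proves the claim.

All four sectors occur. For distinct positive integers $N_1,\dots,N_4$ take
\begin{equation}
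J=\left(1,\tfrac12\cos N_1\sigma,\tfrac12\sin N_1\sigma,\dots,\tfrac12\cos N_4\sigma,\tfrac12\sin N_4\sigma,0\right).
\end{equation}
This loop is null, and it is generic because the Vandermonde determinant of $0,\pm iN_j$ is nonzero. Its integral is $(2\pi,0,\dots,0)$, so any two such loops form a closed string. Covariance gives $\Lambda(\sigma)=R(\sigma)\Lambda(0)$, where $R(\sigma)$ rotates four orthogonal planes through the angles $N_j\sigma$. Hence $s=(-1)^{N_1+\dots+N_4}$. The frequencies $(1,2,3,4)$ give the Ramond sector and $(1,2,3,5)$ give the Neveu--Schwarz sector. Like all regular solutions, these have a nonvanishing second fundamental form, since $J'_\pm$ is nowhere parallel to $J_\pm$.

\section{Restrictions on any local covariant equivalence}

Let us now ask whether a simpler or more widely defined map exists. By a \emph{local covariant equivalence} we mean a map from GS solutions to NSR solutions, modulo gauge transformations and without additional variables, with the following properties. It preserves Grassmann parity and the symplectic form, is Poincar\'e covariant, and is the identity on purely bosonic solutions. It acts on germs of solutions by local expressions, whose coefficients are smooth on an open Lorentz invariant set of jets of $(J_+,J_-)$. It may be defined only up to the signs of $\psi_\pm$. The map of Theorem~\ref{main} is an example.

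We need only the part linear in the fermions, around a bosonic solution in the conformal gauge $e_\pm=1$. The gauge invariant fermions of the two models take values in the eight-dimensional spaces
\begin{equation}
E^v_\pm=J_\pm^\perp/J_\pm,\qquad E^s_\pm=\{\text{spinors}\}/\ker\sla J_\pm .
\end{equation}
These carry the positive metrics induced by $\eta_{mn}$ and by $-\sla J_\pm$, and the symplectic forms are the corresponding $L^2$ products. Choose orthonormal bases depending only on $\tau\pm\sigma$. In both models the equations of motion become $\dot\chi=\Gamma\chi'$, with $\Gamma=\mathrm{diag}(1_8,-1_8)$.

After eliminating $\tau$-derivatives, the linearized map is a matrix differential operator $F=\sum_{j\le d}F_j\partial_\sigma^j$ with $F^\dagger F=1$. If $d>0$, the top coefficient of this equation gives $F_d^TF_d=0$, so $F_d=0$. Thus $F$ is an orthogonal matrix. It maps solutions to solutions only if $[F,\Gamma]=0$ and $\dot F=\Gamma F'$. Hence $F=F_+\oplus F_-$, with isometries
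\begin{equation}
F_\pm:E^s_\pm\to E^v_\pm,\qquad(\partial_\tau\mp\partial_\sigma)F_\pm=0 .
\end{equation}

It follows that $F_+$ does not depend on the jet of $J_-$. Indeed, write $J_-=(|y|,y)$, where $y(\tau-\sigma)$ is an unconstrained vector. The equation for $F_+$ reads $\sum_ay^{(a+1)}\cdot\partial F_+/\partial y^{(a)}=0$ for all jets. The highest derivative enters linearly and is arbitrary, so its coefficient vanishes. Descending in $a$, all the $\partial F_+/\partial y^{(a)}$ vanish. The same holds with $+$ and $-$ interchanged, and we drop the label again.

Let $F$ depend on $J,\dots,J^{(r)}$, and let $W$ be the span of these vectors at a point of its domain. Suppose that $W^\perp$ contains a spacelike plane, and let $R$ generate rotations in that plane. Since $R$ fixes the jet, covariance requires $FR^s=R^vF$, whatever the sign of $F$. But $(R^s)^2=-\frac14$ on $E^s$, whereas $R^v$ has a six-dimensional kernel on $E^v$. This contradicts the invertibility of $F$. So
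\begin{equation}\label{obst}
W^\perp\ \text{contains no spacelike plane.}
\end{equation}

For $r\le8$, condition (\ref{obst}) forces $\dim W=9$. To see this, suppose $\dim W\le8$. If $W\not\subset J^\perp$, then $W$ is Lorentzian, and $W^\perp$ is Euclidean of dimension at least two. If $W\subset J^\perp$, then either $\dim W=1$ or there is a first derivative $J^{(l)}$ not parallel to $J$. In the latter case write $J=f(\sigma)(1,m(\sigma))$ with $m^2=1$. Then
\[
J(\sigma_0)\cdot J(\sigma)=-\tfrac12f(\sigma_0)f(\sigma)\,|m(\sigma)-m(\sigma_0)|^2
\]
vanishes to order exactly $2l$ at $\sigma_0$. So $2l>r$ and $\dim W\le r-l+2\le5$. In every case $W^\perp$ contains a spacelike plane. Thus $r\ge8$, and for $r=8$ the jet must be generic.

For arbitrary $r$, condition (\ref{obst}) fails if the whole loop $J(\sigma)$ spans at most eight dimensions, because its span is then Lorentzian or a null line.

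Finally, suppose that the equivalence is defined on all pairs of generic jets. By (\ref{frenet}) the set of generic jets is connected, so $F$ is globally a function of the jet of one current. Let $F_0$ be the linear part of the map of Theorem~\ref{main}. In the bases (\ref{param}), $O=F_0^{-1}F$ is a Lorentz invariant function with values in $O(8)/\{\pm1\}$. It therefore depends only on $\rho,c_0,\dots,c_7$ and their derivatives.

Along a generic loop these nine functions are periodic. Deform them linearly to constants, keeping $\rho,c_1,\dots,c_6$ positive. By (\ref{frenet}) each intermediate set is realized by a generic, possibly non-periodic, $J$. This contracts the closed loop $O(\sigma)$ to a point. Hence $O$ lifts to a periodic orthogonal matrix, and $F$ has the same periodicity as $F_0$.

Also, rotate one of the loops $J_\pm$ through $2\pi$ in a plane orthogonal to the total momentum, keeping the other fixed. This is a closed path of solutions. Along it $O$ is constant and $F_0$ changes sign, so $F$ changes sign too. We arrive at the following statement.

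\begin{theorem}\label{nogo}
Every local covariant equivalence of the NSR string and the Type II GS superstring has these properties.
\begin{itemize}
\item[(a)] Its part linear in the fermions involves derivatives of $J_\pm$ of order at least eight, that is, of $X^m$ of order at least nine. If no higher derivatives enter this part, the map is defined only on regular solutions.
\item[(b)] It is not defined on any solution for which $J_+(\sigma)$ or $J_-(\sigma)$ spans at most eight dimensions.
\item[(c)] If it is defined on all generic jets, it assigns the sectors by the rule (\ref{sector}), and $\psi_+$ and $\psi_-$ are necessarily each defined only up to a sign.
\end{itemize}
\end{theorem}

The linear part of the map of Theorem~\ref{main} has $r=8$ and is defined on all regular solutions. It therefore attains both bounds in (a).

\section{Conclusions}

Using the Frenet frames of $P\pm X'$ as Lorentz harmonics, we have reduced the NSR action and the Type II GS action to the common form (\ref{free}). This replaces the on-shell relation for planar worldsheets by an exact, local and Poincar\'e covariant canonical transformation, valid off shell and on an open dense set of massive GS solutions. The rule (\ref{sector}) and the quotient by $G_\pm$ provide the classical analogue of the GSO projection. Theorem~\ref{nogo} shows that the number of derivatives is minimal, that the sector rule is forced, and that some degenerate strings must be excluded.

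All statements are classical and refer to flat space. The transformation is non-polynomial and is undefined on non-generic strings, including the pointlike ones, so we draw no conclusion from it about the quantum theories.

\end{document}
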